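\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\red}{\mathrm{red}}

\title[ACM quartics of genus $0$]{A short proof that the arithmetically
Cohen--Macaulay quartics of genus $0$ in $\bP^4$ form an irreducible family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin-Deschamps and Piene proved that the locus of arithmetically
Cohen--Macaulay curves in $\Hilb^{4m+1}(\bP^4)$ is irreducible. We give an
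elementary proof, valid in every characteristic, which treats reduced and
non-reduced curves at once. It also shows that the singular locus of this
family, taken with its reduced structure, has dimension $16$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, and
$S=k[X_0,\dots,X_n]$ is the coordinate ring of $\bP^n$, with $n\ge3$. A curve
$C\subset\bP^n$ with saturated ideal $I_C$ is \emph{arithmetically
Cohen--Macaulay} (ACM) when $S/I_C$ is a Cohen--Macaulay ring. We write
$\bH=\Hilb^{nm+1}(\bP^n)$, and $\bH^0\subset\bH$ for the set of ACM curves. The
basic examples are the \emph{rational normal curves}. They make up one orbit of
$PGL_{n+1}$, with stabilizer $PGL_2$; for $n=4$ this orbit has dimension
$24-3=21$.

The set $\bH^0$ is irreducible for $n=3$ by work of Ellingsrud \cite{E}, and
Piene and Schlessinger \cite{PS} described all of $\bH$ in that case.
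Martin-Deschamps and Piene proved irreducibility for $n=4$
(\cite{MDP}, Thm.~3.15), and theirs is the only earlier proof we know. It
starts from the case $n=3$ and from Wahl's smoothing theorem for reduced
curves \cite{Wa}. The non-reduced curves are then sorted by their support and
their tangent spaces, and are deformed case by case, with the help of
projections, liaison, and lists of multiple lines in $\bP^3$.

Our purpose is to prove the same theorem without any of these tools. The ring
of an ACM quartic is free of rank $4$ over a polynomial ring in two variables.
Up to six free parameters, its multiplication table is recorded by a pencil of
alternating $6\times6$ matrices, and associativity forces all members of the
pencil to have rank at most $2$. Pencils with this property form an irreducible
variety of dimension $15$. As $15+6=21$, the rational normal curves are dense
among all the possibilities.

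The link between algebras of rank $4$ and alternating matrices of rank $2$ is
known. Katz \cite{K} found the cone over the Grassmannian of planes in $k^6$ in
the Hilbert scheme of four points in $3$-space (see also \cite{DS}, \S3), and
Hahn and Miranda \cite{HM} met the same Pl\"ucker equations in their study of
quadruple covers. We take the form $1\wedge x\wedge y\wedge xy$ from Bhargava's
parametrization of quartic rings \cite{B}, which was extended to other base
rings by Wood \cite{Wo} and O'Dorney \cite{O}. Thus the statements of
Lemma~\ref{kernel} and Proposition~\ref{rank} are not new. Our contribution is
their application to $\bH^0$, together with a proof of Proposition~\ref{rank}
in which a parity argument replaces the usual expansion of the associative law.
No result of the papers just cited is assumed below.

Section 1 recalls, for all $n$, how to pass from curves to multiplication
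tables. Section 2 contains the linear algebra. The theorem is proved in
Section 3, where we also deduce the result of \cite{MDP} on singular points, in
a sharper form.

\section{Multiplication tables of ACM curves in $\bP^n$}

The material of this section is standard; compare \cite{ERS}, \cite{Wa} and
the proof of Prop.~1.4 in \cite{MDP}.

Put $R=k[X_0,X_n]$ and $V=\langle X_1,\dots,X_{n-1}\rangle$, and let $E$ be the
vector space of symmetric bilinear maps $V\times V\to V$. Given $\mu,\nu\in E$
and a symmetric bilinear map $b\colon V\times V\to R_2$, the rule
\begin{equation}\label{table}
xy=X_0\,\mu(x,y)+X_n\,\nu(x,y)+b(x,y)\qquad(x,y\in V)
\end{equation}
defines a commutative $R$-bilinear product with unit $1$ on
$A=R\oplus(R\otimes_kV)$. Let $T\subset E\times E$ be the set of pairs
$(\mu,\nu)$ such that this product is associative for some $b$. Let
$U\subset\bH^0$ be the set of curves that miss the linear space
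$\Pi=\{X_0=X_n=0\}$.

\begin{proposition}\label{chart}
The set $T$ is closed in $E\times E$. With the reduced structure on $T$, the
equations \eqref{table} define an injective morphism $T\to\bH$ with image $U$.
\end{proposition}

\begin{proof}
Extend $a=X_0\mu+X_n\nu$ to $R\otimes V$ by $R$-bilinearity. The component of
$(xy)z=x(yz)$ in $R\otimes V$ reads
\[
b(x,y)\,z-b(y,z)\,x=a(x,a(y,z))-a(a(x,y),z).
\]
Take for $x,y,z$ basis vectors of $V$ with $z\ne x$. The coefficient of $z$
expresses $b(x,y)$ as a polynomial function of $(\mu,\nu)$. Hence $b$ is
unique, and associativity is a closed condition on $(\mu,\nu)$.

For a point of $T$, the algebra $A$ is a graded quotient of $S$. It is free
over $R$, hence Cohen--Macaulay, and its Hilbert polynomial is
$(m+1)+(n-1)m=nm+1$. We obtain a flat family over $T$ of curves belonging to
$U$, and so a morphism $T\to\bH$.

Conversely, let $C\in U$. Then $X_0,X_n$ is a system of parameters of the
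Cohen--Macaulay ring $S/I_C$, which is therefore a graded free $R$-module.
Choose a basis consisting of $1$ and of elements of degrees
$d_1,\dots,d_r\ge1$. The equality of Hilbert polynomials
\[
(m+1)+\textstyle\sum_i(m+1-d_i)=nm+1
\]
gives $r=n-1$ and $d_i=1$ for all $i$. So $1,X_1,\dots,X_{n-1}$ is a basis, and
$C$ comes from exactly one point of $T$.
\end{proof}

The next lemma accounts for the familiar fact that $\bH^0$ is open. Its second
assertion is needed only for Corollary~\ref{sing}.

\begin{lemma}\label{open}
The set $U$ is open in $\bH$, and $T\to U_{\red}$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\cC$ be the universal family over the open set $N\subset\bH$ of subschemes
missing $\Pi$. The projection $\pi\colon\cC\to\bP^1\times N$ from $\Pi$ is
finite, and $1,X_1,\dots,X_{n-1}$ define a map
$\varphi\colon\cO\oplus\cO(-1)^{n-1}\to\pi_*\cO_{\cC}$. Over a point $C\in N$
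the two sheaves have the same Hilbert polynomial, so $\varphi_C$ is surjective
if and only if it is bijective. It is bijective when $C\in U$. Conversely, if
it is bijective, then $\bigoplus_mH^0(\cO_C(m))$ is free over $R$ on
$1,X_1,\dots,X_{n-1}$, hence equals its subring $S/I_C$, and $C\in U$.

Thus $N\setminus U$ is the image of the support of
$\operatorname{coker}\varphi$, which is closed. Over $U$ the map $\varphi$ is
an isomorphism, by flatness of $\cC$. Applying $\varphi^{-1}$ to the sections
$X_iX_j$ shows that $\mu$ and $\nu$ are regular functions on $U$.
\end{proof}

\section{Algebras of dimension $4$}

From now on $n=4$, so that $\dim V=3$ and $\dim E=18$. Let $W=\Sym^2_k(V^*)$ be
the $6$-dimensional space of quadratic forms on $V$, with its basis of
monomials $w_1,\dots,w_6$. For $\mu\in E$ and $x,y\in V$, put
\[
\beta_\mu(x,y)=\det\bigl(x,\,y,\,\mu(x,y)\bigr).
\]
This is quadratic in each variable, so
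$\beta_\mu(x,y)=\sum c_{ij}w_i(x)w_j(y)$. The matrix $(c_{ij})$ is alternating,
even in characteristic $2$. Indeed, $\beta_\mu(y,x)=-\beta_\mu(x,y)$ gives
$c_{ji}=-c_{ij}$, and then $\beta_\mu(x,x)=0$ gives $\sum c_{ii}w_i^2=0$, so
that all $c_{ii}$ vanish. We have therefore defined a linear map
\[
\beta\colon E\longrightarrow\Lambda^2W,\qquad \mu\longmapsto\beta_\mu .
\]
The \emph{rank} of $\beta_\mu$ is that of the matrix $(c_{ij})$. It is an even
number, and it equals the dimension of the subspace of $W$ spanned by the
quadratic forms $\beta_\mu(x,\cdot)$, $x\in V$.

\begin{lemma}\label{kernel}
The map $\beta$ is surjective. Its kernel is the $3$-dimensional space of maps
$\tau_f(x,y)=f(x)y+f(y)x$, where $f\in V^*$.
\end{lemma}

\begin{proof}
Clearly $\beta$ kills each $\tau_f$, and $\tau_f\neq0$ if $f\ne0$. Suppose
$\beta_\mu=0$, so that $\mu(x,y)\in\langle x,y\rangle$ whenever $x,y$ are
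independent. For $x\ne0$, the vector $\mu(x,x)=\mu(x,x+y)-\mu(x,y)$ lies in
every plane containing $x$, hence in $kx$. Thus $\mu(x,\cdot)$ induces an
endomorphism of $V/kx$. It preserves every line, so it is a scalar $f(x)$. Put
$f(0)=0$. Reducing $\mu(cx+x',\cdot)=c\mu(x,\cdot)+\mu(x',\cdot)$ modulo
$\langle x,x'\rangle\ne V$ shows that $f$ is linear. Since $\mu$ is symmetric,
it agrees with $\tau_f$ on independent pairs, and hence everywhere. Finally,
the image of $\beta$ has dimension $18-3=15=\dim\Lambda^2W$.
\end{proof}

Now comes the main step. The map $\rho$ in the proof is a variant of the one by
which Casnati and Ekedahl \cite{CE} attach a pencil of conics to a Gorenstein
algebra of rank $4$.

\begin{proposition}\label{rank}
Let $B=k\cdot1\oplus V$ be a commutative associative $k$-algebra with unit $1$,
and let $\mu(x,y)$ be the component of $xy$ in $V$. Then $\beta_\mu$ has rank
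at most $2$.
\end{proposition}

\begin{proof}
Choose a $k$-algebra homomorphism $\chi\colon B\to k$. Replacing each $x\in V$
by $x-\chi(x)$ changes $\mu$ into $\mu-\tau_{\chi|_V}$ and leaves $\beta_\mu$
unchanged. So we may assume that $V$ is an ideal of $B$ and $\mu(x,y)=xy$. Then
$M=V^*$ is a $B$-module, by $(xf)(y)=f(xy)$, and there is a natural surjection
\[
\rho\colon W=\Sym^2_kM\longrightarrow\Sym^2_BM .
\]

Fix $x\in V$. The alternating form $\det(x,\cdot,\cdot)$ on the $3$-dimensional
space $V$ can be written $\det(x,y,z)=f(y)g(z)-f(z)g(y)$, with $f,g\in M$.
Setting $z=xy$, we get
\[
\beta_\mu(x,\cdot)=f\cdot(xg)-(xf)\cdot g\ \in\ \ker\rho .
\]

Next, $\dim_k\Sym^2_BM\ge3$. For if $M$ is cyclic, then $\Sym^2_BM\simeq M$. If
not, then, as $B$ is a product of local rings, Nakayama's lemma gives a
surjection $M\to(B/\mathfrak n)^2=k^2$ for some maximal ideal $\mathfrak n$,
and $\Sym^2_BM$ maps onto $\Sym^2_k(k^2)\simeq k^3$.

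Hence $\operatorname{rank}\beta_\mu\le\dim\ker\rho\le6-3=3$. Being even, the
rank is at most $2$.
\end{proof}

Let $Z\subset\Lambda^2W\times\Lambda^2W$ be the reduced closed subscheme of
pairs $(\omega,\omega')$ such that $\omega$, $\omega'$ and $\omega+\omega'$ all
have rank at most $2$. The following is the classical description of the lines
on a Grassmannian.

\begin{lemma}\label{pencil}
The points of $Z$ are the pairs $(p\wedge q,\,p\wedge q')$ with $p,q,q'\in W$.
In particular, $Z$ is irreducible, of dimension at most $15$.
\end{lemma}

\begin{proof}
Such pairs lie in $Z$. Conversely, let $(\omega,\omega')\in Z$. An element of
rank $2$ is the exterior product of a basis of a plane in $W$, so the claim is
clear if $\omega$ or $\omega'$ is zero. Otherwise the two planes share a vector
$p\ne0$, or else $\omega+\omega'$ would have rank $4$; and $p$ is a factor of
both $\omega$ and $\omega'$.

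So $Z$ is the image of $W^3=\bA^{18}$. If $p\neq0$, the fibre through
$(p,q,q')$ contains the $3$-dimensional family
$(cp,\ c^{-1}q+sp,\ c^{-1}q'+tp)$, where $c\in k^*$ and $s,t\in k$.
\end{proof}

\section{Irreducibility and singular points for $n=4$}

\begin{theorem}[Martin-Deschamps and Piene]\label{main}
The locus $\bH^0$ of ACM curves in $\Hilb^{4m+1}(\bP^4)$ is open and
irreducible. It has dimension $21$, and the rational normal curves are dense in
it.
\end{theorem}

\begin{proof}
A curve in $\bP^4$ misses a general plane, so $\bH^0$ is the union of the
translates of $U$ under $PGL_5$. It is open by Lemma~\ref{open}. Put
\[
Y=\{(\mu,\nu)\in E\times E:\ (\beta_\mu,\beta_\nu)\in Z\}.
\]
By Lemma~\ref{kernel} we have $Y\simeq Z\times\bA^6$. By Lemma~\ref{pencil},
$Y$ is therefore irreducible, of dimension at most $21$.

Let $(\mu,\nu)\in T$, with algebra $A$. For $s,t\in k$, Proposition~\ref{rank}
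applied to $B=A/(X_0-s,X_4-t)A$ shows that $s\beta_\mu+t\beta_\nu$ has rank at
most $2$. So the closed set $T$ is contained in $Y$. On the other hand, $T$
maps onto $U$, which contains a non-empty open part of the $21$-dimensional
orbit of rational normal curves. Hence $\dim T\ge21$, and it follows that
\begin{equation}\label{product}
T=Y\simeq Z\times\bA^6
\end{equation}
is irreducible of dimension $21$. Then $\bH^0$, which is the image of
$PGL_5\times T$, is irreducible too. Its open subset $U$ has dimension $21$, so
the orbit of rational normal curves is dense.
\end{proof}

A \emph{$4$-fold line} is the curve defined by the square of the ideal of a
line in $\bP^4$. According to Cor.~3.16 of \cite{MDP}, the singular locus of
$\bH^0$ strictly contains the Grassmannian of $4$-fold lines. This can be read
off from \eqref{product}, in a more precise form.

\begin{corollary}\label{sing}
The singular locus of $\bH^0_{\red}$ is irreducible of dimension $16$ and
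contains the $6$-dimensional family of $4$-fold lines. All its points are
singular on $\bH^0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{open} and \eqref{product}, $U_{\red}\simeq Z\times\bA^6$ and
$\dim Z=15$. Let $G\subset\Lambda^2W$ be the $9$-dimensional cone of elements
of rank at most $2$. The linearly dependent pairs $(s\omega,t\omega)$, with
$\omega\in G$, form an irreducible closed subset $Z_1\subset Z$ of dimension
$10$. Its complement corresponds to independent triples $p,q,q'$, so it is one
orbit of $GL(W)$ and is smooth.

The group $GL_2$ acts on $Z$ by linear combinations of the two entries, and it
moves any non-zero point of $Z_1$ to a point $(\omega,0)$ with
$\omega=p\wedge q\ne0$. Through this point pass the subvarieties
\[
G\times\{0\},\qquad\{\omega\}\times(p\wedge W),\qquad
\{\omega\}\times(q\wedge W)
\]
of $Z$. As $p\wedge W+q\wedge W$ has dimension $9$, the tangent space to $Z$
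there has dimension at least $9+9>15$. The singular locus of $Z$, being closed,
is thus exactly $Z_1$.

So the singular locus of $U_{\red}$ is $Z_1\times\bA^6$. It contains the point
$\mu=\nu=0$, which is the $4$-fold line with ideal $(X_1,X_2,X_3)^2$.
Translating by the connected group $PGL_5$ gives the first assertion. The
second holds because a scheme is reduced near each of its smooth points.
\end{proof}

\begin{remark}
The list of the possible structures of ACM quartics in Section 4 of \cite{MDP}
is neither used nor rederived here. In its place, \eqref{product} gives a
uniform description. Choose ternary quadratic forms $p,q,q'$, solve the linear
equations $\beta_\mu=p\wedge q$ and $\beta_\nu=p\wedge q'$, and compute $b$ as
in Proposition~\ref{chart}. The six quadrics \eqref{table} then define a curve
of $\bH^0$, and up to projective equivalence every curve of $\bH^0$ arises in
this way.
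\end{remark}

\end{document}
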